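# c-vectors and bricks by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treffinger proved that the $c$-vectors of a $\tau$-tilting pair are, up to sign, the dimension vectors of certain stable bricks, and he characterised the sets of bricks that occur with positive sign. We give a short, self-contained proof of both results. The main step is to evaluate the Auslander–Reiten dimension formula on the kernel of one map. The proof uses no derived categories, mutation, Bongartz completion or $\tau$-tilting reduction, and it does not assume that the $g$-vectors form a basis.

## 1. The theorem

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. Modules are finite-dimensional right modules, and $P(1),\dots,P(n)$ are the indecomposable projectives. We write $\hom(X,Y)=\dim_k\operatorname{Hom}_A(X,Y)$. The dimension vector $[X]\in\mathbb Z^n$ has entries $[X]_a=\hom(P(a),X)$. We write $\langle v,X\rangle$ for the standard inner product $\langle v,[X]\rangle$. If $Q^1\to Q^0\to X\to0$ is a minimal projective presentation, the $a$-th entry of the *$g$-vector* $g^X$ is the multiplicity of $P(a)$ in $Q^0$ minus its multiplicity in $Q^1$.

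A *$\tau$-rigid pair* $(M,P)$ consists of a basic module $M$ and a basic projective module $P$ with $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. Decompose them into indecomposables as
$$M=M_1\oplus\dots\oplus M_m,\qquad P=P_{m+1}\oplus\dots\oplus P_t .$$
Put $g_i=g^{M_i}$ for $i\le m$ and $g_i=-g^{P_i}$ for $i>m$. The pair is *$\tau$-tilting* if $t=n$. Its *$c$-vectors* $c_1,\dots,c_n$ are then defined by $\langle g_i,c_r\rangle=\delta_{ir}$. They are the columns of $C=(G^{-1})^T$, where $G=(g_1|\cdots|g_n)$. The invertibility of $G$ will come out of the proof.

We use the following standard terms.

- A *brick* is a module whose endomorphism ring is a division ring. A *semibrick* is a set of isomorphism classes of bricks with no nonzero maps between distinct members.
- A *torsion class* is a class of modules closed under quotients and extensions, and $T(\mathcal S)$ is the smallest torsion class containing $\mathcal S$. The class $\operatorname{Fac}M$ consists of the quotients of finite direct sums of copies of $M$.
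- For $\theta\in\mathbb R^n$, a nonzero module $X$ is *$\theta$-stable* if $\langle\theta,X\rangle=0$ and $\langle\theta,L\rangle<0$ for every submodule $0\ne L\subsetneq X$.

**Theorem** (Treffinger [T, Theorems 1.1, 1.4 and 3.5]). *Let $(M,P)$ be a $\tau$-tilting pair, and put $\theta_r=\sum_{i\ne r}g_i$.*

**(a)** *For each $r$ there are a brick $B_r$ and a sign $\varepsilon_r$ with $c_r=\varepsilon_r[B_r]$. In particular, $c$-vectors are sign-coherent.*

**(b)** *Up to isomorphism, this brick $B_r$ is the unique $\theta_r$-stable module.*

**(c)** *The set $\mathcal B^+_{(M,P)}=\{B_r:\varepsilon_r=+1\}$ is a semibrick, and $T(\mathcal B^+_{(M,P)})=\operatorname{Fac}M$.*

**(d)** *Conversely, every semibrick $\mathcal S$ for which $T(\mathcal S)$ is functorially finite equals $\mathcal B^+_{(M,P)}$ for some $\tau$-tilting pair $(M,P)$.*

Parts (a) and (b) together are the matrix identity $C=X_{(M,P)}D$ of [T], where $X_{(M,P)}=([B_1]|\cdots|[B_n])$ and $D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$.

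### Previous proofs

The proofs of (a) known to me follow one of two routes.

*Through the derived category.* Fu [F], who defined these $c$-vectors, realises them as the classes of the simple objects in the heart attached to a two-term silting complex. He uses a derived equivalence with a dg algebra, and ideas of Koenig–Yang [KY] and Brüstle–Yang [BY]. Asai [A1], extending Demonet–Iyama–Jasso [DIJ], describes the bricks explicitly. He shows by elementary arguments that the positive ones form a semibrick generating $\operatorname{Fac}M$, and he deduces a bijection between $\tau$-tilting pairs and the semibricks in (d) from [AIR, Theorem 2.7]. His duality with all $n$ $g$-vectors goes through simple-minded collections. The nonvanishing statement in Lemma 1(ii) below appears in his recent paper [A2, Theorem 1.6(1)], in terms of the simple-minded collections of the maximal and minimal completions of a presilting complex.

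*Through $\tau$-tilting reduction.* Treffinger [T] uses Jasso's reduction theorem [J], the description of semistable categories in [BST], and the mutation and basis theorems of Adachi–Iyama–Reiten [AIR]. Schroll and Treffinger [ST] give a shorter argument, valid over any field. It still quotes Jasso's theorem and the basis theorem, and it identifies $[B_r]$ only as a nonzero integer multiple of $c_r$.

### What is new

The contribution is the proof. The real difficulty in (a) is to show that *every* index $r$ has a brick. Both routes above obtain this from an equivalence of categories. We obtain it from the one-line count (3) below. The same lemma shows that $G$ is invertible over $\mathbb Z$, and it leads to a direct proof of (b).

Part (a) is proved completely in Sections 2 and 3. For (c) and (d) we adapt Asai's arguments. Part (d) also needs one direction of [AIR, Theorem 2.7], which [T] quotes and which we reprove in Section 5. Thus no theorem of tilting or $\tau$-tilting theory is assumed. We use only basic module theory, the definition of $\tau$, and the textbook fact that $\tau$ sends distinct indecomposable non-projective modules to distinct indecomposable non-injective modules.

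## 2. The dimension formula

Let $D=\operatorname{Hom}_k(-,k)$, and let $\nu=D\operatorname{Hom}_A(-,A)$ be the Nakayama functor. For projective $Q$ there is a natural isomorphism $\operatorname{Hom}(X,\nu Q)\cong D\operatorname{Hom}(Q,X)$.

If $d\colon Q^1\to Q^0$ is a minimal projective presentation of $Y$, then $\tau Y=\ker\nu d$ by definition. So the linear map
$$\operatorname{Hom}(d,X)\colon\operatorname{Hom}(Q^0,X)\to\operatorname{Hom}(Q^1,X)$$
has kernel $\operatorname{Hom}(Y,X)$ and cokernel $D\operatorname{Hom}(X,\tau Y)$. Rank–nullity gives the formula of Auslander and Reiten [AR, Theorem 1.4]:
$$\langle g^Y,X\rangle=\hom(Y,X)-\hom(X,\tau Y).$$

Let $(M,P)$ be a $\tau$-rigid pair. For $i\le m$ put $N_i=\tau M_i$. For $i>m$ put $M_i=0$ and $N_i=\nu P_i$, which is indecomposable injective. Let $N=\bigoplus_i N_i$. Then:

- **(F)** $\langle g_i,X\rangle=\hom(M_i,X)-\hom(X,N_i)$ for all $i$ and $X$.
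- **(R)** $\operatorname{Hom}(M,N)=0$.
- **(I)** The nonzero $M_i$ are indecomposable and pairwise non-isomorphic, and so are the nonzero $N_i$. For each $i$, at least one of $M_i$ and $N_i$ is nonzero.

The proofs of (a), (b) and (c) use only these three properties. The properties are self-dual: they also hold over $A^{\mathrm{op}}$ for the data $(DN_i,DM_i,-g_i)$ in place of $(M_i,N_i,g_i)$, with the simple modules numbered so that $[DX]=[X]$. The words "by duality" refer to this substitution.

By (R) and (F),
$$X\in\operatorname{Fac}M\quad\Longrightarrow\quad\operatorname{Hom}(X,N)=0\ \text{ and }\ \langle g_i,X\rangle=\hom(M_i,X)\ \text{ for all }i.\tag{1}$$

## 3. The bricks: proof of (a)

Let $R_r\subseteq M_r$ be the sum of the images of all non-isomorphisms $M_i\to M_r$, for all $i$. Following [DIJ] and [A1], put
$$B_r^+=M_r/R_r,\qquad B_r^-=\bigcap\{\ker h : h\colon N_r\to N_i\text{ a non-isomorphism},\ 1\le i\le t\}\subseteq N_r .$$
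Duality exchanges the two constructions.

Suppose that $M_r\neq0$. Then $\operatorname{End}(M_r)$ is local with residue field $k$. So by (I), the non-isomorphisms form a subspace of codimension $\delta_{ir}$ in $\operatorname{Hom}(M_i,M_r)$.

**Lemma 1.** *Let $(M,P)$ be a $\tau$-rigid pair and let $1\le r\le t$.*

(i) *If $B_r^{\pm}\ne0$, then $B_r^\pm$ is a brick and $\langle g_i,B_r^{\pm}\rangle=\pm\delta_{ir}$ for all $i$.*

(ii) *At least one of $B_r^+$ and $B_r^-$ is nonzero.*

*Proof.* (i) By duality it suffices to treat $B_r^+$. Since $R_r\ne M_r$, a map $M_i\to M_r$ has image in $R_r$ exactly when it is a non-isomorphism. The modules $R_r$, $M_r$ and $B_r^+$ lie in $\operatorname{Fac}M$, so (1) gives
$$\hom(M_i,B_r^+)=\langle g_i,B_r^+\rangle=\hom(M_i,M_r)-\hom(M_i,R_r)=\delta_{ir}.\tag{2}$$
The space $\operatorname{End}(B_r^+)$ embeds in $\operatorname{Hom}(M_r,B_r^+)$, so it equals $k$.

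(ii) By (I) and duality we may assume that $M_r\ne0$. Suppose that $B_r^+=0$. For each $i$ choose a basis of the space of non-isomorphisms $M_i\to M_r$. Take all these maps as the components of one map $f\colon U\to M_r$, where $U$ is a direct sum of copies of the $M_i$. Its image is $R_r=M_r$, so we have an exact sequence
$$0\to K\to U\xrightarrow{\,f\,}M_r\to0 .$$
Every non-isomorphism $M_i\to M_r$ factors through $f$. No isomorphism does, because $\operatorname{End}(M_r)$ is local and no component of $f$ is a split epimorphism. Hence the sequence
$$0\to\operatorname{Hom}(M_i,K)\to\operatorname{Hom}(M_i,U)\to\operatorname{Hom}(M_i,M_r)\to k^{\delta_{ir}}\to0$$
is exact. Apply (F) to $K$, and (1) to $U$ and $M_r$. Since $[K]=[U]-[M_r]$, we get
$$\hom(K,N_i)=\hom(M_i,K)-\hom(M_i,U)+\hom(M_i,M_r)=\delta_{ir}.\tag{3}$$

Let $u\ne0$ span $\operatorname{Hom}(K,N_r)$, and let $h\colon N_r\to N_i$ be a non-isomorphism. If $i\ne r$, then $hu=0$ by (3). If $i=r$, then $hu$ is a scalar multiple of $u$ and $h$ is nilpotent, so again $hu=0$. Thus $0\ne u(K)\subseteq B_r^-$. ∎

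**Proof of (a).** Let $t=n$. For each $r$, Lemma 1 gives a sign $\varepsilon_r$ such that $B_r:=B_r^{\varepsilon_r}$ is a brick and $\langle g_i,\varepsilon_r[B_r]\rangle=\delta_{ir}$ for all $i$. So $G$ is invertible over $\mathbb Z$, and $c_r=\varepsilon_r[B_r]$. ∎

The nonzero vector $c_r$ cannot have both signs, so exactly one of $B_r^+$ and $B_r^-$ is nonzero when $t=n$. In particular, $\mathcal B^+_{(M,P)}$ is the set of all nonzero $B_r^+$.

## 4. Stability and torsion classes: proof of (b), (c) and (d)

**Lemma 2.** *If $\operatorname{Hom}(M,X)\ne0$, then $\operatorname{Hom}(B_j^+,X)\ne0$ for some $j$.*

*Proof.* The radical $J$ of $\operatorname{End}(M)$ is nilpotent, so some nonzero $\varphi\colon M\to X$ satisfies $\varphi J=0$. All non-isomorphisms $M_i\to M_j$ lie in $J$. Hence $\varphi$ vanishes on every $R_j$, and so it factors through $\bigoplus_jB_j^+$. ∎

**Proof of (b).** A module $X$ is $\theta$-stable if and only if $DX$ is $(-\theta)$-stable. So by duality we may assume that $B_r=B_r^+$. We first note:

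$(*)$ If $\operatorname{Hom}(M_i,X)=0$ for all $i\ne r$, then $\langle\theta_r,X\rangle\le0$, and equality forces $[X]=\langle g_r,X\rangle\,[B_r]$.

Indeed, (F) gives $\langle g_i,X\rangle\le0$ for $i\ne r$, and $[X]=\sum_i\langle g_i,X\rangle\,c_i$.

*The brick $B_r$ is stable.* By (2), we have $\langle\theta_r,B_r\rangle=0$, and $(*)$ applies to every submodule $L$ of $B_r$. If $0\ne L\ne B_r$, then $[L]$ is not an integer multiple of $[B_r]$. Hence $\langle\theta_r,L\rangle<0$.

*It is the only stable module.* Let $X$ be $\theta_r$-stable. If $L$ were the image of a nonzero map $M_i\to X$ with $i\ne r$, then (1) would give $\langle\theta_r,L\rangle\ge\hom(M_i,L)>0$, contrary to stability (compare [BST, Proposition 3.13]). So $(*)$ applies to $X$, with equality. As $X\neq0$, this gives $\langle g_r,X\rangle>0$, and then $\operatorname{Hom}(M_r,X)\ne0$ by (F).

Lemma 2 now gives a nonzero map $\psi\colon B_j^+\to X$. Here $j=r$, since $B_j^+$ is a quotient of $M_j$. The numbers $\langle\theta_r,\ker\psi\rangle$ and $\langle\theta_r,\operatorname{im}\psi\rangle$ are at most $0$ and sum to $\langle\theta_r,B_r\rangle=0$, so both vanish. Stability of $B_r$ and of $X$ gives $\ker\psi=0$ and $\operatorname{im}\psi=X$. ∎

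**Proof of (c).** Write $\mathcal B^+=\mathcal B^+_{(M,P)}$. For $i\neq r$, (2) gives $\hom(B_i^+,B_r^+)\le\hom(M_i,B_r^+)=0$. So $\mathcal B^+$ is a semibrick.

Next we check that $\operatorname{Fac}M$ is closed under extensions. Let $0\to X\to Y\to Z\to0$ be exact with $X,Z\in\operatorname{Fac}M$. By (1), neither $X$ nor $Z$ has a nonzero map to $N$, so neither has $Y$. Then (F) gives $\hom(M,Y)=\hom(M,X)+\hom(M,Z)$, so every map $M\to Z$ lifts to $Y$. The sum of the images of all maps $M\to Y$ therefore contains $X$ and maps onto $Z$, so it equals $Y$. Thus $\operatorname{Fac}M$ is a torsion class, and $T(\mathcal B^+)\subseteq\operatorname{Fac}M$.

Conversely, let $0\ne X\in\operatorname{Fac}M$. By Lemma 2, some nonzero submodule $L\subseteq X$ is a quotient of a member of $\mathcal B^+$. By induction on dimension, $X/L\in T(\mathcal B^+)$. Hence $X\in T(\mathcal B^+)$. ∎

**Proof of (d).** By Proposition 3 below, $T(\mathcal S)=\operatorname{Fac}M$ for some $\tau$-tilting pair $(M,P)$. By (c), $T(\mathcal S)=T(\mathcal B^+)$. It remains to see, as in [A1], that a semibrick is determined by the torsion class it generates. We use two facts, valid for any semibrick $\mathcal S$.

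1. *Every nonzero $X\in T(\mathcal S)$ receives a nonzero map from a member of $\mathcal S$.* Otherwise the torsion class $\{Y:\operatorname{Hom}(Y,X)=0\}$ would contain $\mathcal S$ but not $X$.
2. *Every nonzero map from a module in $T(\mathcal S)$ to a brick $S\in\mathcal S$ is surjective.* By fact 1, its image receives a nonzero map from some $S'\in\mathcal S$. The resulting nonzero map $S'\to S$ is an isomorphism.

Let $S\in\mathcal S$. These facts, applied to both semibricks, give surjections $S'\to B\to S$ with $B\in\mathcal B^+$ and $S'\in\mathcal S$. The composite is nonzero, hence an isomorphism, so $S\cong B$. Thus $\mathcal S\subseteq\mathcal B^+$, and the reverse inclusion follows by symmetry. ∎

## 5. Functorially finite torsion classes

The following result is part of [AIR, Theorem 2.7] and was used only in (d). We include a proof to keep the paper self-contained. Steps 1 and 2 are classical and go back to Auslander and Smalø [AS]. In Step 3, Lemma 1 replaces the usual appeal to tilting theory.

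**Proposition 3.** *Every functorially finite torsion class $\mathcal T$ equals $\operatorname{Fac}M$ for some $\tau$-tilting pair $(M,P)$.*

*Proof.* By functorial finiteness, each $P(a)$ has a left $\mathcal T$-approximation. This is a map $u_a\colon P(a)\to U_a$ with $U_a\in\mathcal T$, through which every map from $P(a)$ to a module in $\mathcal T$ factors. Choose $U_a$ of least dimension. Then every endomorphism $e$ of $U_a$ with $eu_a=u_a$ is invertible, because $P(a)\to e(U_a)$ is again an approximation. Put $V_a=\operatorname{coker}u_a$. For $X\in\mathcal T$ we have an exact sequence
$$0\to\operatorname{Hom}(V_a,X)\to\operatorname{Hom}(U_a,X)\to\operatorname{Hom}(P(a),X)\to0.\tag{4}$$

Let $M$ be the basic module with the same indecomposable summands as $\bigoplus_a(U_a\oplus V_a)$. Let $P$ be the sum of those $P(a)$ with $\operatorname{Hom}(P(a),M)=0$. Then $M\in\mathcal T$, and the projective cover of any $X\in\mathcal T$ factors through a sum of copies of the $U_a$. So $\mathcal T=\operatorname{Fac}M$.

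*Step 1: $\operatorname{Ext}^1(M,X)=0$ for all $X\in\mathcal T$.* Let $0\to X\to Y\xrightarrow{p}U_a\to0$ be exact, so that $Y\in\mathcal T$. Lift $u_a$ to $Y$ and factor the lift as $wu_a$, with $w\colon U_a\to Y$. Then $pwu_a=u_a$, so $pw$ is invertible and the sequence splits. Thus $\operatorname{Ext}^1(U_a,X)=0$. Also, every map $\operatorname{im}u_a\to X$ extends to $U_a$. The long exact sequence for $0\to\operatorname{im}u_a\to U_a\to V_a\to0$ now gives $\operatorname{Ext}^1(V_a,X)=0$.

*Step 2: $(M,P)$ is $\tau$-rigid.* Let $d\colon Q^1\to Q^0$ be a minimal projective presentation of $M$. By Section 2, we must show that every $\varphi\colon Q^1\to M$ factors through $d$. We use induction on $\dim\operatorname{im}\varphi$. If $\varphi\ne0$, then $L=\varphi(\ker d)$ is a proper submodule of $\operatorname{im}\varphi$, because $\ker d\subseteq\operatorname{rad}Q^1$. By Step 1, the map $\operatorname{im}d\to M/L$ induced by $\varphi$ extends to $Q^0$. Lift this extension to $\psi\colon Q^0\to M$. Then $\varphi-\psi d$ has image in $L$, so it factors through $d$ by induction. Hence so does $\varphi$.

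*Step 3: $t=n$.* By Lemma 1, the vectors $g_1,\dots,g_t$ admit a dual family, so they are linearly independent. It remains to show that any $v\in\mathbb Q^n$ orthogonal to all of them is zero.

We have $v_a=0$ whenever $P(a)$ is a summand of $P$. So $v$ is a linear combination of dimension vectors of composition factors of $M$, and hence of dimension vectors of quotients of $M$. For every quotient $X$ of $M$ and every $a$, (4) and (1) give
$$[X]_a=\langle g^{U_a}-g^{V_a},X\rangle .$$
By linearity, $v_a=\langle g^{U_a}-g^{V_a},v\rangle$. This is zero, because $g^{U_a}$ and $g^{V_a}$ are sums of vectors $g_i$. ∎

This completes the proof of the Theorem.
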